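\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\rr{\mathbb R}
\def\HH{\mathcal H}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\bf\LARGE An elementary proof of the rank criterion for wave equations with coupled Robin boundary controls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Li, Lu and Rao proved that $N$ wave equations with coupled Robin boundary conditions are exactly controllable by $N$ boundary controls and, on a parallelepiped, not by fewer. Their proof rests on the sharp regularity theory of the hyperbolic Neumann problem. We give a short proof which needs none of this theory. For the non-controllability we insert one explicit trigonometric family into Green's formula. This produces an initial state which no control brings to rest in any time. The controllability comes from one weighted multiplier identity, and the exact synchronization by groups follows. No compactness argument enters these proofs. In a final, independent section we extend the non-controllability to all smooth bounded domains, a case left open by Li, Lu and Rao.
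\end{abstract}

{\bf Keywords}\quad Exact boundary controllability, synchronization by groups, coupled wave equations, Robin boundary controls, rank condition.

{\bf 2020 MR Subject Classification}\quad 93B05, 93B07, 93C20, 35L53

\section{Introduction}

The study of synchronization began with the pendulum clocks of Huygens, and for a long time it concerned ordinary differential equations. Li and Rao turned it into a control problem for partial differential equations: by acting on the boundary, one forces the components of a system of wave equations to coincide after a finite time. They treated Dirichlet controls in \cite{LRd}. Neumann controls came next \cite{LRn,LLRn}, and the theory is collected in \cite{LRbook}. In each case the number of controls needed for synchronization is found from one basic fact: exact controllability requires as many controls as equations.

We are concerned with this fact for the system
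\begin{equation}\label{sys}
\begin{cases}
U''-\Delta U+AU=0&\text{in }(0,+\infty)\times\Omega,\\
\partial_\nu U+BU=DH&\text{on }(0,+\infty)\times\Gamma,\\
t=0:\quad U=U_0,\quad U'=U_1&\text{in }\Omega,
\end{cases}
\end{equation}
studied by Li, Lu and Rao \cite{LLR}. The state $U$ has $N$ components, the control $H$ has $M$ components, and $A,B,D$ are constant real matrices. As in \cite{LLR}, $A$ is arbitrary, $B$ is similar to a real symmetric matrix, and $\Omega\subset\rr^n$ is a smooth bounded domain or a (rectangular) parallelepiped, with boundary $\Gamma$ and outward unit normal $\nu$. The positive results use the geometrical condition of \cite{LLR}, which after a translation reads
\begin{equation}\label{geo}
x\cdot\nu\geq\delta>0\quad\text{a.e. on }\Gamma.
\end{equation}
A parallelepiped satisfies it when the origin is placed at its centre.

The main result of \cite{LLR} has two parts, Theorems 5.1 and 5.2 there. Both concern finite-energy data and square integrable controls.
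\begin{itemize}
\item[(a)] If $\Omega$ is smooth, \eqref{geo} holds and $\rank(D)=N$, then \eqref{sys} is exactly null controllable at some time, by a control depending continuously on the data.
\item[(b)] If $\Omega$ is a parallelepiped and $\rank(D)<N$, then \eqref{sys} is not exactly null controllable at any time.
\end{itemize}
To prove them, the authors transfer the sharp interior and trace estimates of Lasiecka and Triggiani \cite{LT} from the Neumann problem to the Robin problem. They deduce (a) from the controllability theorem for Neumann controls \cite{LRn}. They obtain (b) by a compact perturbation argument. That argument needs $H^\alpha$ regularity with $\alpha>2/3$, which is the reason for the restriction to parallelepipeds. We know of no other proof of (b).

Here (a) and (b) are Theorems \ref{yes} and \ref{no}. Their proofs use only the solvability of the homogeneous problem in the energy space, the trace theorem in $H^1(\Omega)$ and elliptic $H^2$ regularity.

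The principal simplification is in (b). We keep from \cite{LLR} the choice of data $(0,\theta e)$ with $D^Te=0$. Instead of estimating the trace of $U$, however, we use test functions which satisfy the adjoint boundary condition exactly, so that this trace never appears. They are the classical two-term approximations of Sturm--Liouville eigenfunctions (see \cite{LS}, and \cite{RW} for the Robin spectrum of rectangles), with the matrix $B^T$ in place of the scalar Robin coefficient.

For (a) we use known methods in a reduced form: the duality method of Lions \cite{Lions}, the usual radial multiplier \cite{Kom}, and a Carleman weight. The idea of using such a weight to avoid compactness and unique continuation is found in \cite{LTZ,TY}. Applied directly to the Robin problem, it makes the passage through Neumann controls unnecessary, and it covers parallelepipeds of every dimension. Like \cite{LLR}, we do not seek the best control time.

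Section 2 recalls the notion of solution, Section 3 proves (a) and (b), and Section 4 deduces the synchronization theorem \cite[Theorem 6.1]{LLR}. Section 5, on which nothing before it depends, answers the question of \cite[Remark 5.2]{LLR} by proving (b) on smooth domains.

\section{Well-posedness and Green's formula}

Put $\HH_0=(L^2(\Omega))^N$ and $\HH_1=(H^1(\Omega))^N$, and let $\HH_{-1}$ be the dual of $\HH_1$, with pairing $\langle\cdot,\cdot\rangle$. (For the zero-mean normalization of \cite{LLR}, see Remark \ref{mean}.) We write $(\cdot,\cdot)$ for the Euclidean inner product and $c$ for positive constants, and we omit the measures in integrals when they are clear. The adjoint system is
\begin{equation}\label{adj}
\Phi''-\Delta\Phi+A^T\Phi=0\ \text{ in }\rr\times\Omega,\qquad
\partial_\nu\Phi+B^T\Phi=0\ \text{ on }\rr\times\Gamma.
\end{equation}
A change of basis in $\rr^N$ makes $B$ symmetric. For large $\lambda$, the form $\int_\Omega(|\nabla\Phi|^2+\lambda|\Phi|^2)+\int_\Gamma(B\Phi,\Phi)$ is then equivalent to $\|\Phi\|^2_{\HH_1}$, and $A^T-\lambda I$ is a bounded perturbation. So \eqref{adj} generates a $C_0$-group on $\HH_1\times\HH_0$, whose orbits we call \emph{adjoint solutions}. For some $\kappa>0$ they satisfy
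\begin{equation}\label{growth}
E_\Phi(t)\leq ce^{\kappa|t-s|}E_\Phi(s),\qquad
E_\Phi(t):=\|\Phi(t)\|_{\HH_1}^2+\|\Phi'(t)\|_{\HH_0}^2 .
\end{equation}

The domain of the Laplacian with this boundary condition is
$$\mathcal D=\{\Psi\in(H^2(\Omega))^N:\ \partial_\nu\Psi+B^T\Psi=0\text{ on }\Gamma\}.$$
For smooth $\Omega$ this is standard elliptic regularity. On $\prod_i(-a_i,a_i)$, take $h=\sum_i x_i^2/(2a_i)$, so that $\partial_\nu h=1$. As in \cite[Section 4]{LLR}, multiplication by $e^{hB^T}$ turns the Robin condition into the Neumann condition, for which $H^2$ regularity is read off the cosine series.

\begin{defn}
For $U\in C^0([0,+\infty);\HH_0)\cap C^1([0,+\infty);\HH_{-1})$, set
$$J(t;\Phi)=\langle U'(t),\Phi(t)\rangle-\int_\Omega(U(t),\Phi'(t)).$$
We call $U$ a weak solution of \eqref{sys} if it takes the data $(U_0,U_1)$ and
\begin{equation}\label{weak}
J(t;\Phi)-J(0;\Phi)=\int_0^t\!\!\int_\Gamma(H,D^T\Phi)
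\end{equation}
for all $t\geq0$ and all adjoint solutions $\Phi$.
\end{defn}

This is the definition by transposition used in \cite{LLR}. It is the variation of constants formula for the dual group, with the source $\Psi\mapsto\int_\Gamma(DH,\Psi)$, which lies in $\HH_{-1}$ by the trace theorem. Hence the weak solution exists, is unique, and depends continuously on $(U_0,U_1)\in\HH_0\times\HH_{-1}$ and $H\in L^2_{loc}([0,+\infty);(L^2(\Gamma))^M)$.

\begin{lemma}
Let $U$ be a weak solution, let $\Phi\in C^2([0,T];\mathcal D)$, and put $F=\Phi''-\Delta\Phi+A^T\Phi$. Then
\begin{equation}\label{green}
J(T;\Phi)-J(0;\Phi)=\int_0^T\!\!\int_\Gamma(H,D^T\Phi)-\int_0^T\!\!\int_\Omega(U,F).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta_s$ be the adjoint solution with data $(0,F(s))$ at time $s$. By Duhamel's formula, $\Phi(t)$ is the sum of an adjoint solution and $\int_0^t\Theta_s(t)\,ds$. Apply \eqref{weak} to the former on $[0,T]$ and to $\Theta_s$ on $[s,T]$. Since $J(s;\Theta_s)=-\int_\Omega(U(s),F(s))$, integration in $s$ gives \eqref{green}.
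\end{proof}

\section{Controllability and non-controllability}

\begin{defn}
System \eqref{sys} is exactly null controllable at time $T$ if every $(U_0,U_1)\in\HH_1\times\HH_0$ admits a control $H\in L^2(0,T;(L^2(\Gamma))^M)$ for which $U(T)=U'(T)=0$.
\end{defn}

The two subsections below are independent of each other.

\subsection{Exact controllability with $N$ controls}

\begin{lemma}\label{obs}
Under \eqref{geo}, there is $T_0>0$ such that every adjoint solution $\Psi$ with data in $\mathcal D\times\HH_1$ satisfies
$$E_\Psi(0)\leq c\int_0^{T_0}\!\!\int_\Gamma(|\Psi|^2+|\Psi'|^2).$$
\end{lemma}

\begin{proof}
For $\tau,S\geq1$, put $Q=(-S,S)\times\Omega$, $\Sigma=(-S,S)\times\Gamma$ and
$$\ell=\frac\tau2|x|^2-\frac{\kappa t^2}{S},\qquad V=e^\ell\Psi,\qquad LV=x\cdot\nabla V+\frac n2V.$$
Then $\partial_\nu V=\tau(x\cdot\nu)V-B^TV$ on $\Sigma$, and in $Q$
\begin{equation}\label{conj}
V''-\Delta V-\tau^2|x|^2V+2\tau LV=f:=2\ell'V'+(\ell''-\ell'^2)V-A^TV.
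\end{equation}
Since $|\ell'|,|\ell''|\leq2\kappa$, we have $|f|\leq K(|V|+|V'|)$ with $K$ independent of $\tau$ and $S$. Multiply \eqref{conj} by $Z=LV-\frac12V$ and integrate by parts, noting that $2(LV,V)=\dv(x|V|^2)$:
\begin{align*}
&\int_Q\Big(\frac12|V'|^2+\frac12|\nabla V|^2+\frac32\tau^2|x|^2|V|^2+2\tau|LV|^2\Big)
=\int_Q(f,Z)-\Big[\int_\Omega(V',Z)\Big]_{-S}^{S}\\
&\qquad\qquad+\int_\Sigma\Big((\partial_\nu V,Z)+\frac{x\cdot\nu}2\big(|V'|^2-|\nabla V|^2+(\tau^2|x|^2+\tau)|V|^2\big)\Big).
\end{align*}
Below, $c_\tau$ may depend on $\tau$ but not on $S$. On $\Sigma$ we have $(\partial_\nu V,Z)\leq\frac\delta2|\nabla V|^2+c_\tau|V|^2$. So by \eqref{geo} the last integral is at most $c_\tau\int_\Sigma(|\Psi|^2+|\Psi'|^2)$. By \eqref{growth}, the terms at $t=\pm S$ are bounded by $c_\tau e^{-2\kappa S}E_\Psi(\pm S)\leq c_\tau e^{-\kappa S}E_\Psi(0)$. On the left we use
$$|\nabla V|^2+\tau^2|x|^2|V|^2\geq-2\tau(V,x\cdot\nabla V)=n\tau|V|^2-\tau\dv(x|V|^2).$$
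Altogether,
\begin{align*}
&\frac14\int_Q\big(|V'|^2+|\nabla V|^2+\tau|V|^2+\tau|LV|^2\big)\\
&\qquad\leq\int_Q(f,Z)+c_\tau\int_\Sigma(|\Psi|^2+|\Psi'|^2)+c_\tau e^{-\kappa S}E_\Psi(0).
\end{align*}
Now $(f,Z)\leq\frac18|V'|^2+K_1(|V|^2+|LV|^2)$, where $K_1$ depends only on $K$. Fix $\tau\geq8K_1$, so that half of the left side absorbs this term. For $|t|\leq1$, the function $\ell$ and its first derivatives are bounded independently of $S$. Hence the other half controls $\int_{-1}^1E_\Psi$, and therefore $E_\Psi(0)$:
$$E_\Psi(0)\leq c_\tau\int_\Sigma(|\Psi|^2+|\Psi'|^2)+c_\tau e^{-\kappa S}E_\Psi(0).$$
Fix $S$ so large that the last term is absorbed. A translation in time and \eqref{growth} give the lemma with $T_0=2S$.
\end{proof}

\begin{thm}\label{yes}
Assume \eqref{geo} and $\rank(D)=N$. Then system \eqref{sys} is exactly null controllable at some time $T>0$, by a control which is linear in the data and satisfies
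$$\|H\|_{L^2(0,T;(L^2(\Gamma))^M)}\leq c\|(U_0,U_1)\|_{\HH_1\times\HH_0}.$$
\end{thm}

\begin{proof}
Given an adjoint solution $\Phi$, put $\Psi(t)=\int_0^\infty e^{-\kappa s}\Phi(t+s)\,ds$. This converges by \eqref{growth}. It is the resolvent of the generator applied to $\Phi$, so $\Psi$ is an adjoint solution with data in $\mathcal D\times\HH_1$. Moreover,
$$\Phi=\kappa\Psi-\Psi',\qquad
\Psi(t)=\int_t^Te^{-\kappa(s-t)}\Phi(s)\,ds+e^{-\kappa(T-t)}\Psi(T).$$
Let $T\geq T_0$ and insert these two relations into Lemma \ref{obs}. Since $\int_\Gamma|\Psi(T)|^2\leq ce^{\kappa T}E_\Psi(0)$, we get
$$E_\Psi(0)\leq c\int_0^T\!\!\int_\Gamma|\Phi|^2+ce^{-\kappa T}E_\Psi(0)$$
with $c$ independent of $T$. Fix $T$ so that the last term is absorbed.

In $J(0;\Phi)=\int_\Omega(U_1,\Phi(0))-\int_\Omega(U_0,\Phi'(0))$, substitute $\Phi=\kappa\Psi-\Psi'$ and $\Phi'=\kappa\Psi'-\Delta\Psi+A^T\Psi$, and integrate the Laplacian by parts once. This gives
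$$|J(0;\Phi)|^2\leq c\|(U_0,U_1)\|^2_{\HH_1\times\HH_0}E_\Psi(0)
\leq c\|(U_0,U_1)\|^2_{\HH_1\times\HH_0}\int_0^T\!\!\int_\Gamma|\Phi|^2.$$
By the Riesz theorem, there is a unique $G$ in the $L^2$-closure of the traces of adjoint solutions such that $J(0;\Phi)=-\int_0^T\!\int_\Gamma(G,\Phi)$ for all $\Phi$. It is a bounded linear function of $(U_0,U_1)$. Take $H=D^T(DD^T)^{-1}G$. Then \eqref{weak} gives $J(T;\Phi)=0$ for every adjoint solution. As $(\Phi(T),\Phi'(T))$ is arbitrary, $U(T)=U'(T)=0$.
\end{proof}

\subsection{Non-exact controllability with fewer controls}

\begin{thm}\label{no}
Let $\Omega=\prod_{i=1}^n(0,l_i)$ and $\rank(D)<N$. Choose a unit vector $e$ with $D^Te=0$, and put
$$\varphi_k(x)=\prod_{i=1}^n\cos\frac{k\pi x_i}{l_i},\qquad
\theta=\sum_{k\geq1}k^{-2/3}\varphi_k\in L^2(\Omega).$$
Then for no $T>0$ does a control $H\in L^2(0,T;(L^2(\Gamma))^M)$ bring the data $(0,\theta e)$ to rest at time $T$. In particular, system \eqref{sys} is not exactly null controllable at any time.
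\end{thm}

\begin{proof}
The $\varphi_k$ are orthogonal and $\int_\Omega\varphi_k^2=2^{-n}|\Omega|$, so $\theta$ does belong to $L^2(\Omega)$. Fix $T>0$. All terms $O(1/k)$ below are uniform on $[0,T]\times\overline\Omega$. Put $\xi_i=k\pi/l_i$, $\omega=(\sum_i\xi_i^2)^{1/2}$ and $\sigma=\sum_i4/l_i$, and define
\begin{align*}
Y_i(s)&=\cos(\xi_is)\,I+\Big(1-\frac{2s}{l_i}\Big)\frac{\sin(\xi_is)}{\xi_i}\,B^T,\\
z(t)&=\cos(\omega t)\,e-\frac{t\sin(\omega t)}{2\omega}\,(A^T+\sigma B^T)e,\\
\Phi_k(t,x)&=Y_1(x_1)\cdots Y_n(x_n)\,z(t)=\cos(\omega t)\varphi_k(x)\,e+O(1/k).
\end{align*}
Differentiation gives
\begin{gather}
Y_i'(0)=B^TY_i(0),\qquad Y_i'(l_i)=-B^TY_i(l_i),\label{bc}\\
Y_i''+\xi_i^2Y_i=-\frac4{l_i}\cos(\xi_is)B^T,\qquad
z''+\omega^2z=-\cos(\omega t)(A^T+\sigma B^T)e.\label{ode}
\end{gather}
Each $Y_i$ commutes with $B^T$. So \eqref{bc} says that $\partial_\nu\Phi_k+B^T\Phi_k=0$ on every face. By \eqref{ode},
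\begin{align*}
\Phi_k''+\omega^2\Phi_k&=-\cos(\omega t)\varphi_k\,(A^T+\sigma B^T)e+O(1/k),\\
-\Delta\Phi_k-\omega^2\Phi_k&=\cos(\omega t)\varphi_k\,\sigma B^Te+O(1/k).
\end{align*}
Adding these two lines, and recalling that $D^Te=0$, we find
$$\Phi_k''-\Delta\Phi_k+A^T\Phi_k=O(1/k),\qquad D^T\Phi_k=O(1/k).$$

Suppose that some control $H$ gives $U(T)=U'(T)=0$. The functions $U$ and $H$ are integrable and do not depend on $k$, so \eqref{green} yields $J(0;\Phi_k)=O(1/k)$. On the other hand,
$$J(0;\Phi_k)=\int_\Omega\theta\,(e,\Phi_k(0))=2^{-n}|\Omega|\,k^{-2/3}+O(1/k).$$
This is a contradiction for large $k$.
\end{proof}

\begin{rem}\label{mean}
In \cite{LLR} the basic spaces consist of functions of zero mean. System \eqref{sys} does not in general preserve this constraint, so we have used the full spaces. Nothing is lost, since Theorem \ref{yes} covers all data and $\theta$ has zero mean. Both theorems also hold if the constraint is imposed on solutions and test functions, so that the equation is understood modulo functions of $t$. In Theorem \ref{yes}, subtract from $U$ its spatial mean $\overline U(t)$, and from $DH$ the term $B\overline U(t)$. In Theorem \ref{no}, use only odd $k$. Then $Y_i(l_i-s)=-Y_i(s)$, and $\Phi_k$ has zero mean.
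\end{rem}

\section{Synchronization by $p$-groups}

Divide the components of $U$ into $p<N$ groups. Let $C_p$ be the $(N-p)\times N$ matrix which forms the differences of consecutive components within each group. It has full row rank.

\begin{defn}
System \eqref{sys} is exactly synchronizable by $p$-groups at time $T$ if every $(U_0,U_1)\in\HH_1\times\HH_0$ admits a square integrable control, supported in $[0,T]$, for which $C_pU(t)=0$ for all $t\geq T$.
\end{defn}

\begin{thm}\label{syn}
Assume \eqref{geo}, and assume that $A$ and $B$ leave $\Ker(C_p)$ invariant. If $\rank(C_pD)=N-p$, then system \eqref{sys} is exactly synchronizable by $p$-groups at some time $T$, with
$$\|H\|_{L^2(0,T;(L^2(\Gamma))^M)}\leq c\|(C_pU_0,C_pU_1)\|_{(H^1(\Omega))^{N-p}\times(L^2(\Omega))^{N-p}}.$$
This applies in particular to $D=C_p^T$, for which $M=\rank(D)=N-p$.
\end{thm}

\begin{proof}
We use the reduction of \cite{LLR}. The maps induced by $A$ and $B$ on $\rr^N/\Ker(C_p)$ have matrices $\overline A$ and $\overline B$ with $C_pA=\overline AC_p$ and $C_pB=\overline BC_p$. Like $B$, the matrix $\overline B$ is annihilated by a polynomial with simple real roots, so it is similar to a symmetric matrix. Taking adjoint solutions of the form $C_p^T\Phi$ in \eqref{weak}, we see that $C_pU$ is the weak solution of \eqref{sys} with the matrices $\overline A$, $\overline B$, $C_pD$. Apply Theorem \ref{yes} to this system, and extend the control by zero for $t>T$.
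\end{proof}

\section{Necessity of the rank condition on general domains}

On a general domain there are no explicit test functions. We replace them by an average over Neumann eigenfunctions, whose boundary norms are bounded in the mean. The same fact is used in \cite{RWY} to compare Robin and Neumann eigenvalues. Condition \eqref{geo} is not assumed in this section.

For $\beta\in\rr$, let $(\psi_j)$ be an orthonormal basis of $L^2(\Omega)$ with
\begin{equation}\label{eig}
-\Delta\psi_j+\lambda\psi_j=\mu_j^2\psi_j\ \text{ in }\Omega,\qquad
\partial_\nu\psi_j+\beta\psi_j=0\ \text{ on }\Gamma.
\end{equation}
We take $\lambda$ large. Then $\mu_j\geq1$, and the squared norms of $\sum a_j\psi_j$ in $H^1(\Omega)$ and in its dual are equivalent to $\sum\mu_j^2a_j^2$ and $\sum\mu_j^{-2}a_j^2$. The next bound is classical (cf.\ \cite{Agmon}).

\begin{lemma}\label{weyl}
For $R\geq1$ we have $\sum_{\mu_j\leq R}\big(1+\|\psi_j\|^2_{L^2(\Gamma)}\big)\leq cR^n$.
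\end{lemma}

\begin{proof}
Let $\Omega$ be smooth and let $w$ be a combination of the $\psi_j$ with $\mu_j\leq R$. The Gagliardo--Nirenberg inequality and elliptic regularity give
$$\|w\|_{L^\infty}\leq c\|w\|_{H^{2n}}^{1/4}\|w\|_{L^2}^{3/4}\leq cR^{n/2}\|w\|_{L^2}.$$
Taking $w=\sum_{\mu_j\leq R}\psi_j(x)\psi_j$, we obtain $\sum_{\mu_j\leq R}\psi_j(x)^2\leq cR^n$ for all $x\in\overline\Omega$. On a parallelepiped, this bound follows from the case of an interval by separation of variables. Now integrate over $\Omega$ and over $\Gamma$.
\end{proof}

\begin{thm}\label{gen}
Let $\Omega$ be a smooth bounded domain or a parallelepiped, and let $e$ be a unit vector with $D^Te=0$. For every $T>0$ there is $\theta\in L^2(\Omega)$ of zero mean such that, for the data $(0,\theta e)$, no square integrable control gives
\begin{equation}\label{part}
(e,U(T))=(e,U'(T))=0.
\end{equation}
\end{thm}

\begin{proof}
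Suppose that every $\theta$ of zero mean admits such a control. The one of least norm is linear in $\theta$, and it is bounded by the closed graph theorem. We always use this control. Let $\phi_k$ be the nonconstant orthonormal Neumann eigenfunctions, with nondecreasing eigenvalues $\omega_k^2$. Let $U^k$ and $H^k$ be the solution and the control for $\theta=\phi_k$, and put
$$W_k=\int_0^TU^k(t)\cos(\omega_kt)\,dt.$$

\emph{Step 1: the coefficients of $W_k$.} Let $b$ be a member of a fixed real eigenbasis of $B^T$, with $B^Tb=\beta b$, and take $\psi_j$ as in \eqref{eig}. By \eqref{green} with $\Phi=\psi_jb$, the function $u_j(t)=\int_\Omega(b,U(t))\psi_j$ satisfies
\begin{equation}\label{mode}
u_j''+\mu_j^2u_j=g_j:=\int_\Omega(b,\lambda U-AU)\psi_j+\int_\Gamma(b,DH)\psi_j,
\end{equation}
with $u_j(0)=0$ and $u_j'(0)=(b,e)\int_\Omega\theta\psi_j$. Hence
$$\mu_j|u_j(t)|\leq c\big(1+\|\psi_j\|_{L^2(\Gamma)}\big)\|\theta\|_{L^2(\Omega)},\qquad 0\leq t\leq T.$$
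Write $u_{jk}$ and $g_{jk}$ when $\theta=\phi_k$, and put $w_{jk}=\int_\Omega(b,W_k)\psi_j$. Apply Bessel's inequality to the linear form $\theta\mapsto u_j(t)$, and then the Cauchy--Schwarz inequality in $t$. This gives
\begin{equation}\label{low}
\sum_k\mu_j^2w_{jk}^2\leq c\big(1+\|\psi_j\|^2_{L^2(\Gamma)}\big)\qquad\text{for every }j.
\end{equation}
Next, multiply \eqref{mode} by $\cos(\omega_kt)$ and integrate:
\begin{align*}
(\mu_j^2-\omega_k^2)w_{jk}={}&\int_0^Tg_{jk}\cos(\omega_kt)\,dt+u_{jk}'(0)-u_{jk}'(T)\cos(\omega_kT)\\
&-\omega_ku_{jk}(T)\sin(\omega_kT).
\end{align*}
The first three terms on the right are the coefficients of elements of $(H^1(\Omega))'$ which are bounded uniformly in $k$. Also $\sum_ju_{jk}(T)^2\leq c$. Dividing by $\mu_j$ and summing the squares over $\mu_j>2\omega_k$, we obtain
\begin{equation}\label{high}
\sum_{j:\ \mu_j>2\omega_k}\mu_j^2w_{jk}^2\leq c\qquad\text{for every }k.
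\end{equation}

\emph{Step 2: averaging.} For $\omega_k\leq R$, use \eqref{low} when $\mu_j\leq2R$ and \eqref{high} when $\mu_j>2R$, and sum over $b$. Lemma \ref{weyl}, applied also with $\beta=0$, gives
$$\sum_{\omega_k\leq R}\big(\|W_k\|^2_{\HH_1}+\|\phi_k\|^2_{L^2(\Gamma)}\big)\leq cR^n.$$
By Weyl's law, this sum has at least $R^n/c$ terms for large $R$. So its terms cannot tend to infinity, and they are bounded along a subsequence. By \eqref{low}, $w_{jk}\to0$ as $k\to\infty$ for each $j$. Along the subsequence, therefore, $W_k\to0$ weakly in $\HH_1$, and hence strongly in $(L^2(\Omega))^N$ and in $(L^2(\Gamma))^N$.

\emph{Step 3: the contradiction.} Take $\Phi=\cos(\omega_kt)\Psi$ in \eqref{green}, with $\Psi\in\mathcal D$. Since $W_k\in\HH_1$, we may integrate by parts:
\begin{align*}
J(T;\Phi)-J(0;\Phi)={}&\int_0^T\!\!\int_\Gamma(H^k,D^T\Phi)-\int_\Gamma(BW_k,\Psi)\\
&-\int_\Omega\big(\nabla W_k\cdot\nabla\Psi-\omega_k^2(W_k,\Psi)+(AW_k,\Psi)\big).
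\end{align*}
By density this holds for all $\Psi\in\HH_1$. Choose $\Psi=\phi_ke$. Then $J(T;\Phi)=0$ by \eqref{part}, $J(0;\Phi)=1$ and $D^T\Phi=0$. The eigenvalue equation for $\phi_k$ leaves
$$1=\int_\Omega(AW_k,e)\phi_k+\int_\Gamma(BW_k,e)\phi_k.$$
The right side tends to zero along the subsequence of Step 2, which is impossible.
\end{proof}

\begin{cor}
On a smooth bounded domain or a parallelepiped, exact null controllability of \eqref{sys} implies $\rank(D)=N$, and exact synchronization by $p$-groups implies $\rank(C_pD)=N-p$. Thus the rank conditions in Theorems \ref{yes} and \ref{syn} are also necessary.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem \ref{gen}. If $\rank(C_pD)<N-p$, there is a unit vector $e$ in the range of $C_p^T$ with $D^Te=0$. Synchronization would give $(e,U(t))=0$ for $t\geq T$, and hence \eqref{part}, for all data. This contradicts Theorem \ref{gen}.
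\end{proof}

\end{document}
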